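\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Linear magneto-resistance in three-dimensional porous conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the effective resistivity of a three-dimensional free-electron metal containing insulating spherical pores, in a magnetic field of arbitrary strength $\beta$. It has been predicted since the 1970s that pores produce a magneto-resistance which grows linearly in $|\beta|$. We prove this law at fixed porosity for a class of random media which includes statistically isotropic ones. For every direction of the current, the increase of the resistivity is bounded above and below by multiples of $\beta^2/(1+|\beta|)$. The pores form two families. The coarse family has a general law with finite range of dependence, and need not be dilute. The fine family is a hard-core Poisson family of arbitrarily small volume fraction. The proof combines a geometric reduction along the magnetic field lines, a small-divisor problem on the equators of the fine pores, and a percolation argument.
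\end{abstract}

\section{Introduction}

In a magnetic field $h=\beta b$, with $|b|=1$, the resistivity of a free-electron metal is given in suitable units by
\begin{equation}\label{rho}
\rho(\beta)\,j=j+\beta\,b\times j .
\end{equation}
The Hall term is antisymmetric and dissipates no energy, so such a metal has no magneto-resistance. However, it has been observed since Kapitza \cite{Kap} that the resistance of many metallic samples grows linearly at high field. A classical explanation, going back to Herring \cite{Her}, is that inhomogeneities distort the current. One is then led to ask how the symmetric part of the effective resistivity $\rho_*(\beta)$ of a composite depends on $\beta$.

At low field, Briane \cite{Bri} in dimension two, and Briane and Pater \cite{BP} in dimension three, proved that the dissipation due to the effective magneto-resistance dominates the average of the local one. For the metal \eqref{rho} with insulating pores, the corresponding statement is
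\begin{equation}\label{low}
\rho_*(\beta)^s-\rho_*(0)=\beta^2M_*+o(\beta^2),\qquad M_*\geq0 .
\end{equation}

\bigskip

At high field, Sampsell and Garland \cite{SG} and Stroud and Pan \cite{SP} computed the effect of an isolated insulating sphere. They found a magneto-resistance proportional to $|\beta|$, both across and along the field (see \cite{BDKW} for experiments). The distortion caused by one pore extends over a distance of order $|\beta|$ along the field. At fixed porosity the pores therefore cease to be isolated as $|\beta|\to\infty$, and this computation no longer applies. Using an effective medium approximation, Bergman and Stroud \cite{BS} predicted that the linear law persists at all concentrations for which the mixture conducts. Guttal and Stroud \cite{GS}, who obtained an exact linear law for a self-dual two-dimensional composite, pointed out that the true behaviour with insulating inclusions in dimension three was unknown. Linear growth is also found in simulations of networks \cite{PL}.

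Rigorous strong-field bounds in dimension three were derived by Briane and Milton \cite{BM}, but they do not determine a growth rate. The rate is in fact sensitive to the microstructure. For periodic arrays of inclusions it depends on the direction of the field \cite{BSt}, and for random mixtures of two metals the predicted transverse rate is $|\beta|^{2/3}$ \cite{DD,BS}.

\bigskip

In this paper we prove the linear law. We start from a stationary family of separated spherical pores with finite range of dependence, which intercepts the field lines and is in general position. No restriction is placed on its volume fraction. We add fine spherical pores of radius $r$, placed at random with number density $r^{-\gamma}$, where $1<\gamma<3/2$. Their volume fraction is $O(r^{3-\gamma})$. We show (see Theorem \ref{main}) that for every small enough $r$ there is a constant $C$ such that
\begin{equation}\label{law}
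\frac1C\,\frac{\beta^2}{1+|\beta|}\,I\;\leq\;\rho_*(\beta)^s-\rho_*(0)\;\leq\;C\,\frac{\beta^2}{1+|\beta|}\,I,\qquad\forall\,\beta\in\R .
\end{equation}
The microstructure is fixed while $\beta$ varies. Thus the inequality in \eqref{low} is strict, and the transverse and longitudinal magneto-resistances both grow linearly at high field. To our knowledge, this is the first proof of the linear law for a three-dimensional random composite at fixed porosity. The result covers statistically isotropic media (see Corollary \ref{iso}). The fine pores are needed in our proof, and the case of pores of a single size remains open (see Remark \ref{limits}).

The mechanism is the following. At high field the potential is nearly constant on each \emph{chord}, \textit{i.e.} each maximal segment of metal parallel to $b$. The chords form a branched surface, on which the Hall current follows the level lines of the chord length. The surface branches where a chord is tangent to a pore. There the potential can jump across a layer of width $1/|\beta|$, and these layers account for the linear growth. The difficulty is to compare the potentials of \emph{different} level lines with constants independent of $\beta$. For this we observe that on the equator of a ball screened by two larger balls, the level lines above and below induce two reflections. Their product is a rotation, whose angle is almost surely Diophantine. Such a ball acts as a short circuit for all the level lines which meet it (see Lemma \ref{mix}).

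\bigskip

The plan is as follows. Section \ref{s2} describes the medium and its effective resistivity. In Section \ref{s3} we state the linear law and deduce it from a local result. Section \ref{s4} contains the deterministic estimates on the space of chords. In Section \ref{s5} we apply them to the random medium and prove the local result.

\subsection*{Notations}
\begin{itemize}
\item $(e_1,e_2,e_3)$ is the canonical basis of $\R^3$, $I$ is the unit matrix, and $A^s$ is the symmetric part of $A$. The open ball of centre $y$ and radius $R$ is $B(y,R)$.
\item The unit vector $b$ is fixed, and need not be a lattice direction. \emph{Vertical} means parallel to $b$. We write $y=(x,z)$, with $z=y\cdot b$ and $x\in b^\perp\simeq\R^2$. The horizontal gradient is $\nabla'$, and $\dd$ is the exterior derivative in $x$. We identify horizontal vectors with $1$-forms, and $2$-forms with their densities with respect to $\dd x$.
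\item A closed ball $B$ has centre $(c_B,z_B)$ and radius $R_B$. Its \emph{shadow} is the closed disc of centre $c_B$ and radius $R_B$, on which we set $w_B(x):=(R_B^2-|x-c_B|^2)^{1/2}$.
\item For a stationary random field $f$, $\langle f\rangle$ is the expectation of its average over a period cell.
\item Two sites $k,l\in\Z^3$ are adjacent if $|k-l|_\infty=1$. Connectedness in $\Z^3$ refers to this relation.
\item $C$ and $c$ are positive constants which may change from line to line. They never depend on the field strength.
\end{itemize}

\section{The effective magneto-resistance of a porous conductor}\label{s2}

\subsection{The microstructure}

The \emph{coarse pores} are a random family of closed balls satisfying the following conditions, for some $a\in(0,1)$.
\begin{itemize}
\item[(H1)] The radii lie in $[a,1/a]$ and the balls are at distance at least $a$ from each other. The law is invariant under the translations of $\Z^3$. The subfamilies centred in two Borel sets at distance at least $1/a$ are independent.
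\item[(H2)] Almost surely, no two centres lie on the same vertical line.
\item[(H3)] Let $\mathcal H_L$ be the event that every vertical segment of length $L$ contained in $B(0,10L)$ meets the interior of a coarse pore. Then $\Pb(\mathcal H_L)\to1$ as $L\to\infty$.
\end{itemize}

\begin{Rem}\label{examples}
Assume that (H1) holds, that the family is not almost surely empty, and that its law is invariant under all rigid motions, as for the Mat\'ern hard-core models. Then (H2) and (H3) hold for every $b$. Condition (H2) follows from the rotation invariance. Next, $B(y,a/4)$ contains a centre with a positive probability independent of $y$. When it does, every vertical line passing within $a/2$ of $y$ enters that pore near $y$. A segment of length $L$ offers $cL$ independent trials, and it suffices to test $O(L^3)$ segments. Hence $1-\Pb(\mathcal H_L)\leq CL^3e^{-cL}$.

A non-empty $\Z^3$-periodic array of disjoint balls also satisfies (H1)--(H3) for almost every $b$. Indeed, (H2) excludes countably many directions, and (H3) follows from Kronecker's theorem when the components of $b$ are rationally independent.
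\end{Rem}

Fix $\gamma\in(1,3/2)$. For $0<r<a/2$, let $\Pi$ be a Poisson process in $\R^3$ of intensity $r^{-\gamma}$, independent of the coarse pores. The \emph{fine pores} are the closed balls of radius $r$ centred at those points of $\Pi$ which are at distance greater than $4r$ from the other points of $\Pi$ and from the coarse pores. Their volume and their surface area per unit volume are at most $\frac43\pi r^{3-\gamma}$ and $4\pi r^{2-\gamma}$, and both tend to $0$ with $r$.

We denote by $D_0$ the complement of the coarse pores, and by $D\subset D_0$ the complement of all the pores. The set $D$ is filled with the metal \eqref{rho}, of conductivity $\sigma(\beta):=\rho(\beta)^{-1}$, and the pores are insulating. The medium is stationary and mixing under $\Z^3$.

\subsection{Homogenization of the resistivity}

We use the standard framework of stochastic homogenization in perforated domains (see \cite{JKO}, Chapters 7 and 8). Let $\mathcal V$ be the space of stationary, square integrable, curl-free fields with zero mean. The pores remain disjoint when their radii are increased by $r$. Hence potentials can be extended from $D$ into the pores with a bound on the $L^2$ norm of the gradient. By the Lax--Milgram theorem, for each $E\in\R^3$ there is a field $\nabla u\in E+\mathcal V$, unique in $D$, such that
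\begin{equation}\label{corr}
j:=1_D\,\sigma(\beta)\nabla u\quad\text{satisfies}\quad\langle j\cdot v\rangle=0,\qquad\forall\,v\in\mathcal V .
\end{equation}
Almost surely $\operatorname{div}j=0$ in $\R^3$, which includes the insulating boundary condition. The effective tensors are defined by
\[
\sigma_*(\beta)E:=\langle j\rangle,\qquad\rho_*(\beta):=\sigma_*(\beta)^{-1}.
\]
The inverse exists because $\sigma_*(\beta)E\cdot E=\langle j\cdot\nabla u\rangle\geq c\,(1+\beta^2)^{-1}|E|^2$. Using the adjoint problem, we also have $\rho_*(-\beta)=\rho_*(\beta)^{\mathrm T}$.

The following result relates low and high fields. It is the usual resolvent formula for an antisymmetric perturbation (compare \cite{AM}).

\begin{Prop}\label{resolvent}
There is a symmetric matrix $M_*\geq0$ such that, for all $\beta\in\R$,
\begin{equation}\label{res}
\frac{\beta^2}{1+\beta^2}\,M_*\;\leq\;\rho_*(\beta)^s-\rho_*(0)\;\leq\;\beta^2M_* .
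\end{equation}
\end{Prop}

\begin{proof}
Let $\mathcal W$ be the Hilbert space of stationary, square integrable, divergence-free fields with zero mean which vanish outside $D$. Let $P$ be the orthogonal projection onto $\mathcal W$. The operator $K:=P(b\times\cdot)$ is antisymmetric on $\mathcal W$, and $\|K\|\leq1$.

Fix $\xi\in\R^3$, and let $j_\beta$ be the current \eqref{corr} with mean $\xi$. The field $j_\beta+\beta\,b\times j_\beta$ agrees in $D$ with a stationary gradient, so it is orthogonal to $\mathcal W$. Hence $Pj_0=0$, and $w:=j_\beta-j_0\in\mathcal W$ solves $(I+\beta K)w=-\beta P(b\times j_0)$. Moreover,
\[
\rho_*(\beta)\xi\cdot\xi=\langle|j_\beta|^2\rangle=\rho_*(0)\xi\cdot\xi+\|w\|^2 .
\]
Since $\|w\|^2\leq\|(I+\beta K)w\|^2\leq(1+\beta^2)\|w\|^2$, we obtain \eqref{res} with $M_*\xi\cdot\xi:=\|P(b\times j_0)\|^2$.
\end{proof}

\section{The linear law}\label{s3}

\subsection{The main result}

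\begin{Theo}\label{main}
Assume {\rm(H1)--(H3)}, and let $1<\gamma<3/2$. There exists $r_0>0$ such that for each $r\in(0,r_0)$ there is a constant $C$ for which, for all $\beta,\xi$ in $\R\times\R^3$,
\begin{equation}\label{mainineq}
\frac1C\,\frac{\beta^2}{1+|\beta|}\,|\xi|^2\;\leq\;\rho_*(\beta)\xi\cdot\xi-\rho_*(0)\xi\cdot\xi\;\leq\;C\,\frac{\beta^2}{1+|\beta|}\,|\xi|^2 .
\end{equation}
Moreover, $|\rho_*(\beta)|\leq C(1+|\beta|)$.
\end{Theo}

Remark \ref{examples} and the symmetry of the medium give at once:

\begin{Cor}\label{iso}
Assume that the coarse pores satisfy {\rm(H1)}, that they are not almost surely absent, and that their law is invariant under all rigid motions. Then for small $r$, and for every direction $b$,
\[
\rho_*(\beta)^s=\rho_\parallel(\beta)\,b\otimes b+\rho_\perp(\beta)\,(I-b\otimes b),
\]
where $\rho_\parallel(\beta)$ and $\rho_\perp(\beta)$ both lie between $|\beta|/C$ and $C|\beta|$ for $|\beta|\geq1$.
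\end{Cor}

\begin{Rem}\label{limits}
The constant $C$ depends on $r$, so the theorem gives no conclusion for $r=0$. The fine pores serve to supply many balls whose shadow lies inside the shadows of their two vertical neighbours. No such ball exists when all the radii are equal. We also do not prove that $\rho_*(\beta)/\beta$ has a limit.
\end{Rem}

Theorem \ref{main} rests on a local result, for which we need some notation. For $\beta\geq1$ set $\e:=1/\beta$ and $A_\e:=(\beta+\beta^{-1})\,\sigma(\beta)$, so that
\begin{equation}\label{A}
A_\e\nabla u=(\e+\e^{-1})\,\partial_zu\;b+\e\,\nabla'u-b\times\nabla'u .
\end{equation}
Let $\Omega$ be an open ball. We call $u\in H^1(D\cap\Omega)$ an \emph{$\e$-solution in $\Omega$} if $\int_DA_\e\nabla u\cdot\nabla\varphi=0$ for every $\varphi\in H^1(D)$ which vanishes outside a compact subset of $\Omega$. We set
\begin{equation}\label{N}
N_\e(u;\Omega)^2:=\int_{D\cap\Omega}\big(\e\,|\nabla'u|^2+\e^{-1}|\partial_zu|^2\big)\leq\int_{D\cap\Omega}A_\e\nabla u\cdot\nabla u .
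\end{equation}
Let $\mathcal G(\Omega)$ be the Fr\'echet space of the functions $g\in C^\infty(D_0\cap\Omega)$ with $\partial_zg=0$ which are bounded together with all their derivatives. We write $\|g\|_q$ for the $C^q$ norm.

For an integer $L$ and $k\in\Z^3$, set $Q_k:=Lk+[0,L]^3$ and $\Omega_k:=B(Lk,10L)$. Finally, fix a mollifier $\phi_\varrho$ of integral $1$ supported in $B(0,\varrho)$.

\begin{Prop}\label{good}
Let $p>0$. For every large enough integer $L$ there is $r_0>0$ with the following property. For $r<r_0$ there exist constants $\varrho,q,M$, random points $y_k\in Q_k$, a random set of \emph{good} sites $k\in\Z^3$, and random functions $\theta_k$ indexed by the good sites, all covariant under the translations of $L\Z^3$.

Each site $k$ is good with probability at least $1-p$, and this event is determined by the coarse centres, their radii and the points of $\Pi$ in $B(Lk,11L)$. If $k$ is good, then for all $\e\in(0,1]$ and all $\e$-solutions $u$ in $\Omega_k$:
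\begin{itemize}
\item[\rm(i)] For $|l-k|_\infty\leq1$ we have $B(y_l,\varrho)\subset D$, and the averages $U_l:=\int u\,\phi_\varrho(\cdot-y_l)$ satisfy
\begin{equation}\label{potbound}
|U_l-U_k|\leq M\,N_\e(u;\Omega_k).
\end{equation}
\item[\rm(ii)] The function $\theta_k\in C^\infty(\overline{D_0};[0,1])$ equals $1$ in $Q_k$, vanishes outside $B(Lk,5L)$, and satisfies $\partial_z\theta_k=0$, $\|\theta_k\|_q\leq M$. Moreover,
\begin{equation}\label{fluxbound}
\Big|\int_Dg\,A_\e\nabla u\cdot\nabla\theta_k\Big|\leq M\,\|g\|_q\,N_\e(u;\Omega_k),\qquad\forall\,g\in\mathcal G(\Omega_k).
\end{equation}
\end{itemize}
\end{Prop}

The point is that $M$ does not depend on $\e$. The Poincar\'e and Cauchy--Schwarz inequalities would give \eqref{potbound} and \eqref{fluxbound} only with a constant of order $\e^{-1/2}$.

\subsection{Proof of Theorem \ref{main}}

Let $\beta\geq1$, let $u$ be the potential of \eqref{corr}, and set
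\[
F:=\langle1_DA_\e\nabla u\rangle,\qquad\mathscr D:=\langle1_DA_\e\nabla u\cdot\nabla u\rangle=E\cdot F,\qquad N_k:=N_\e(u;\Omega_k).
\]
We apply Proposition \ref{good}. By \eqref{N} and stationarity, $\E N_k^2\leq C\mathscr D$. We shall prove that
\begin{equation}\label{two}
|E|\leq C\,\mathscr D^{1/2}\qquad\text{and}\qquad|F|\leq C\,\mathscr D^{1/2}.
\end{equation}

\step{First step: the bad clusters.}
Consider the set of the sites within sup-distance $20$ of a site which is not good. Let $\mathcal C_k$ be the connected component of $k$ in this set, with $\mathcal C_k=\emptyset$ if $k$ does not belong to it. We call these components clusters.

Each site lies in a cluster with probability at most $41^3p$. For $L\geq1/a$, these events are independent for sites at mutual distances at least $70$. There are at most $C^n$ connected sets of $n$ sites containing $0$, and each contains $cn$ sites at such distances. Hence we can fix a universal $p$ such that
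\begin{equation}\label{tail}
\Pb(\#\mathcal C_0\geq n)\leq10^{-n},\qquad\forall\,n\geq1 .
\end{equation}
A cluster which contains $0$, or separates it from infinity, contains a site $ne_1$ with $n\geq0$ and has at least $n+1$ sites. So such a cluster exists with probability at most $1/9$.

\step{Second step: the bound on $E$.}
We use the detour argument of \cite{AP}. Fix $i\in\{1,2,3\}$ and $n\geq1$. With probability at least $7/9$, neither $0$ nor $ne_i$ is contained in a cluster or separated by one from infinity. The exterior boundary of a finite connected subset of $\Z^3$ is connected \cite{Tim}, and the exterior boundary of a cluster consists of good sites. We can therefore join $0$ to $ne_i$ by a self-avoiding path of good sites, following the axis and going around the clusters which it meets. By \eqref{potbound},
\[
|U_{ne_i}-U_0|\leq M\sum_{t=0}^nX_t,\qquad X_t:=\sum_{k\,:\ \operatorname{dist}_\infty(k,\ \mathcal C_{te_i}\cup\{te_i\})\leq1}N_k .
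\]
The Cauchy--Schwarz inequality and \eqref{tail} give $\E X_t\leq C\mathscr D^{1/2}$. By Markov's inequality, $|U_{ne_i}-U_0|\leq Cn\mathscr D^{1/2}$ with probability at least $1/2$.

On the other hand, the difference between $U_k$ and the average of $u$ over $Q_k$ is stationary. By the ergodic theorem, $(U_{ne_i}-U_0)/n$ therefore converges in probability to $L\,E\cdot e_i$. This proves the first bound of \eqref{two}.

\step{Third step: the bound on $F$.}
For the sites which are not good, let $\theta_k$ be the translate of a fixed smooth cut-off function, equal to $1$ in $Q_k$ and supported in $B(Lk,5L)$. Using the lexicographic order, set
\[
\chi_k:=\theta_k\prod_{l\prec k}(1-\theta_l),\qquad\text{so that}\quad\sum_k\chi_k=1\ \text{ in }D_0 .
\]
Let $\xi$ be a unit vector. Let $f_k$ be the average of $L\,\xi\cdot l$ over $l\in\mathcal C_k$, or $f_k:=L\,\xi\cdot k$ if $\mathcal C_k$ is empty, and set $\Phi:=\sum_kf_k\chi_k$. By \eqref{tail}, $\Phi-\xi\cdot y$ is stationary under $L\Z^3$ and square integrable together with its gradient. Since $1_DA_\e\nabla u$ is stationary and divergence free,
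\begin{equation}\label{F}
F\cdot\xi=\langle1_DA_\e\nabla u\cdot\nabla\Phi\rangle=L^{-3}\;\E\sum_{|l|_\infty\leq10}(f_l-f_0)\int_D\chi_0\,A_\e\nabla u\cdot\nabla\chi_l .
\end{equation}
If some site $i$ with $|i|_\infty\leq10$ is not good, then all the sites $l$ in the sum lie in one cluster, and the sum vanishes. Otherwise,
\[
\chi_0\nabla\chi_l=\sum_{|i|_\infty\leq10}g_{l,i}\,\nabla\theta_i ,
\]
where each $g_{l,i}$ is zero or, up to sign, a product of factors $\theta_{i'}$ and $1-\theta_{i'}$ with $|i'|_\infty\leq10$. Thus $g_{l,i}\in\mathcal G(\Omega_i)$ and $\|g_{l,i}\|_q\leq C$. By \eqref{fluxbound}, the integral in \eqref{F} is at most $C\sum_{|i|_\infty\leq10}N_i$ in absolute value. Since $|f_l-f_0|\leq C(1+\#\mathcal C_l+\#\mathcal C_0)$, the Cauchy--Schwarz inequality and \eqref{tail} give the second bound of \eqref{two}.

\step{Fourth step: conclusion.}
From \eqref{two} and $\mathscr D\leq|E||F|$ we get
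\[
c\,|F|^2\leq\mathscr D\leq C|F|^2\qquad\text{and}\qquad|E|\leq C|F| .
\]
Let $\xi:=\sigma_*(\beta)E$ be the mean current. Then $F=(\beta+\beta^{-1})\xi$ and $\mathscr D=(\beta+\beta^{-1})\,\rho_*(\beta)\xi\cdot\xi$. Therefore
\[
c\,\beta\,|\xi|^2\leq\rho_*(\beta)\xi\cdot\xi,\qquad|\rho_*(\beta)\xi|\leq C\beta\,|\xi|,\qquad\forall\,\beta\geq1 .
\]
The case $\beta\leq-1$ follows by transposition. This gives \eqref{mainineq} for large $|\beta|$. The upper bound in \eqref{res} then shows that $M_*$ is positive definite, and \eqref{res} gives \eqref{mainineq} for bounded $\beta$. The bound on $|\rho_*(\beta)|$ for $|\beta|\leq1$ follows from the coercivity of $\sigma_*(\beta)$. \qed

\section{Estimates on the space of chords}\label{s4}

In this section the pores and the ball $\Omega$ are fixed, and $N(u):=N_\e(u;\Omega)$. The constants may depend on the geometry and on the test functions, but not on $\e$ or $u$. The underlying idea, averaging along the level lines of a stream function, is familiar from the work of Freidlin and Wentzell \cite{FW} on planar flows. We use no result from that theory.

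\subsection{Chords and densities}

A \emph{chord} is a compact connected component, contained in $\Omega$, of the intersection of $\overline D$ with a vertical line. Its end points lie on two pores $B^-$ and $B^+$, which the line crosses transversally, at the heights
\[
z^-(x)=z_{B^-}+w_{B^-}(x),\qquad z^+(x)=z_{B^+}-w_{B^+}(x).
\]
Its length is $\ell:=z^+-z^-$. The set $\Sigma$ of the chords carries the quotient topology. A basis of neighbourhoods of a chord over $x_0$ is given by the sets of chords contained in the thin cylinders
\begin{equation}\label{cyl}
\{(x,z):\ |x-x_0|<\delta_0,\ z^-(x)\leq z\leq z^+(x)\}.
\end{equation}
A \emph{bump function} is a function on $\overline D$ which equals $\psi(x)$ in such a cylinder and $0$ elsewhere, where $\psi$ is smooth, takes values in $[0,1]$, and has compact support in the base. It is smooth on $\overline D$ and constant on chords. Bump functions provide partitions of unity on $\Sigma$.

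A chord is \emph{plain} if it is tangent to no pore, and \emph{simple} if it is tangent to exactly one. Near a plain chord, $\Sigma$ is a \emph{sheet} with coordinate $x$. Near a simple chord tangent to $B$, it consists of three sheets glued along an \emph{edge}, which is made of the chords tangent to $B$. The outer sheet consists of the chords passing beside $B$, and the two inner sheets of those which end on $B$ from above or from below. Let $s$ be the polar angle about $c_B$ and $n:=|x-c_B|-R_B$. We use the coordinates $(s,\nu)$, $\nu\geq0$, where
\[
\nu:=n\ \text{ on the outer sheet},\qquad\nu:=w_B(x)\ \text{ on the inner sheets}.
\]
\emph{Smooth on a sheet} refers to these coordinates, up to the edge $\nu=0$. On each sheet, $x$, $z^\pm$ and $\ell$ are smooth, their values on the edge being the one-sided limits. Note that $|\nabla'\nu|\leq C|n|^{-1/2}$.

A \emph{density} is a signed measure $m$ with compact support in the set of plain and simple chords, which is the sum of smooth $2$-forms on the sheets and of smooth multiples of $\dd s$ on the edges. If $\omega$ is a smooth $1$-form with compact support on a sheet, edge included, we define a density $\partial\omega$ of zero mass by
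\begin{equation}\label{partial}
\int\varphi\;\partial\omega:=\int_{\rm sheet}\dd\varphi\wedge\omega\qquad\text{for smooth }\varphi .
\end{equation}
By Stokes' formula, $\partial\omega$ equals $-\dd\omega$ in the sheet plus, up to orientation, the restriction of $\omega$ to the edge.

For $u\in H^1(D\cap\Omega)$, let $\bar u$ be the average of $u$ along the chords. Near an edge, set
\[
T_\e u(s):=\frac1\e\int_0^\e\bar u(s,n)\,\dd n ,
\]
the integral being taken on the outer sheet. Let $\hat u_\e$ be equal to $T_\e u(s)$ in the \emph{collar} $|n|\leq2\e$ of the three sheets, and to $\bar u$ elsewhere. For a given density $m$ and small $\e$, this defines
\[
[m,u]_\e:=\int\hat u_\e\,m .
\]

\begin{Def}
A density $m$ is \emph{negligible} if $|[m,u]_\e|\leq CN(u)$ for all small $\e$ and all $\e$-solutions $u$ in $\Omega$. We write $m\equiv m'$ if $m-m'$ is negligible. An open set of plain and simple chords is \emph{equipotential} if every density of zero mass supported in it is negligible. A chord is \emph{tame} if it has an equipotential neighbourhood.
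\end{Def}

The tame chords form an open set. Moreover,
\begin{equation}\label{conn}
\text{every connected open set of tame chords is equipotential.}
\end{equation}
Indeed, any two equipotential neighbourhoods in such a set are linked by a finite chain of overlapping ones. So all the densities of mass $1$ supported in these neighbourhoods are equivalent, and we conclude with a partition of unity.

\subsection{A Green formula which is uniform in the field}

\begin{Lem}\label{green}
{\rm(i)} If $\zeta$ is smooth with compact support on a sheet, edge included, then $\partial(\zeta\,\dd\ell)$ is negligible.

\noindent{\rm(ii)} Let $\alpha$ be a horizontal field with compact support in a small cylinder \eqref{cyl} around a plain or simple chord. Assume that on each sheet $\alpha$ is a smooth function of $x$, up to the edge. Then, for small $\e$ and all $u\in H^1(D\cap\Omega)$,
\begin{equation}\label{greenflux}
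\Big|\int_DA_\e\nabla u\cdot\alpha+\sum_{\rm sheets}[\partial(\ell\alpha),u]_\e\Big|\leq CN(u).
\end{equation}
\end{Lem}

\begin{proof}
By a partition of unity we may work in one small cylinder.

\step{First step: away from the edges.}
Let $\alpha$ be a smooth $1$-form with compact support in the interior of a sheet. We extend it as a constant along the chords of this sheet, and by $0$ elsewhere. Denote by $u^\pm$ the traces of $u$ at the heights $z^\pm$. Differentiating $\ell\bar u=\int_{z^-}^{z^+}u\,\dd z$ gives
\[
\int_{z^-}^{z^+}\nabla'u\;\dd z=\ell\,\dd\bar u-(u^+-\bar u)\,\dd z^++(u^--\bar u)\,\dd z^- .
\]
By \eqref{N}, $\|u^\pm-\bar u\|_{L^2(\dd x)}\leq C\e^{1/2}N(u)$ and $\|\e\nabla'u\|_{L^2}\leq\e^{1/2}N(u)$. Since $(b\times\nabla'u)\cdot\alpha=\nabla'u\wedge\alpha$, formula \eqref{A} and an integration by parts yield
\begin{equation}\label{basic}
\Big|\int_DA_\e\nabla u\cdot\alpha-\int\bar u\;\dd(\ell\alpha)\Big|\leq C\e^{1/2}N(u)\Big(\|\alpha\|_{L^2(\dd x)}+\sum_\pm\|\dd z^\pm\wedge\alpha\|_{L^2(\dd x)}\Big).
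\end{equation}
Here $C$ does not depend on $\alpha$. Near a plain chord, \eqref{basic} gives (ii), and the choice $\alpha=\dd\zeta$ gives (i).

\step{Second step: the collar.}
Consider one of the three sheets at a simple chord. We claim that
\begin{equation}\label{collar}
\frac1\e\int_{|n|\leq2\e}|\bar u-T_\e u|\,\dd x\leq CN(u),\qquad\inf_{c_0\in\R}\int|T_\e u-c_0|\,\dd s\leq C\e^{-1/2}N(u).
\end{equation}
As the cylinder is small, there is a fixed interval of heights contained in all the chords of this sheet and of the outer sheet. Let $v(x)$ be the average of $u$ over this interval. It is an $H^1$ function on the whole base of the cylinder. On the two sheets we have $|\bar u-v|\leq\int|\partial_zu|\,\dd z$, and the oscillation of $v(s,\cdot)$ over $[-2\e,2\e]$ is at most $\int_{-2\e}^{2\e}|\partial_nv|\,\dd n$. So the first expression in \eqref{collar} is bounded by a constant times the integral of $\e^{-1}|\partial_zu|+|\nabla'u|$ over the part of $D$ in the cylinder where $|n|\leq2\e$. This part has volume $O(\e)$, and the Cauchy--Schwarz inequality gives the first bound.

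For the second bound, we may replace $\bar u$ by $v$ in the definition of $T_\e u$, with an error $O(N(u))$ in $L^1(\dd s)$. We then apply the trace and Poincar\'e inequalities to $v$, using $\|\nabla'v\|_{L^2}\leq C\e^{-1/2}N(u)$.

Now let $\kappa_\e:=\kappa(|n|/\e)$, where $\kappa$ is smooth, $\kappa=0$ on $[0,1]$ and $\kappa=1$ on $[2,\infty)$. For each smooth $1$-form $\omega$ with compact support on the sheet, we have
\begin{equation}\label{cut}
\Big|\int\bar u\;\dd(\kappa_\e\omega)+[\partial\omega,u]_\e\Big|\leq CN(u).
\end{equation}
To see this, write $\partial\omega=-\dd(\kappa_\e\omega)+\partial\big((1-\kappa_\e)\omega\big)$. In the collar $\dd(\kappa_\e\omega)=O(1/\e)\,\dd x$. So by \eqref{collar}, replacing $\hat u_\e$ by $\bar u$ in the first term costs $O(N(u))$. The second term is carried by the collar, where $\hat u_\e$ depends only on $s$. Writing $\omega=\omega_s\dd s+\omega_\nu\dd\nu$, we find that its contribution is
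\[
\pm\int T_\e u(s)\,f_\e'(s)\,\dd s,\qquad f_\e(s):=\int(1-\kappa_\e)\,\omega_\nu\,\dd\nu .
\]
Since $\nu\leq C\e^{1/2}$ in the collar, $|f_\e'|\leq C\e^{1/2}$. Since also $\int f_\e'=0$, the second bound of \eqref{collar} shows that this contribution is $O(N(u))$.

\step{Third step: conclusion near a simple chord.}
For (i), take $\alpha:=\dd(\kappa_\e\zeta)$. The function $\kappa_\e\zeta$, extended as in the first step, is a test function with zero vertical derivative. Hence $\int_DA_\e\nabla u\cdot\alpha=0$ for an $\e$-solution $u$. The terms $\kappa_\e\dd\zeta$ and $\kappa_\e\dd z^\pm\wedge\dd\zeta$ are $O(|n|^{-1/2})$ and vanish for $|n|\leq\e$. The terms $\dd\kappa_\e$ and $\dd z^\pm\wedge\dd\kappa_\e=\partial_sz^\pm\,\dd s\wedge\dd\kappa_\e$ are $O(1/\e)$ and vanish outside the collar. So the norms in \eqref{basic} are $O(\e^{-1/2})$. As $\dd(\ell\alpha)=-\dd(\kappa_\e\zeta\,\dd\ell)$, assertion (i) follows from \eqref{basic} and \eqref{cut}.

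For (ii), the contribution of $(1-\kappa_\e)\alpha$ is bounded by $C\e^{1/2}\|\nabla'u\|_{L^2}\leq CN(u)$. On each sheet we apply \eqref{basic} to $\kappa_\e\alpha$, whose norms are again $O(\e^{-1/2})$, and then \eqref{cut} with $\omega=\ell\alpha$.
\end{proof}

\subsection{Screened pores}

\begin{Def}
A pore $B$ is a \emph{mixer} between two pores $B^-$ and $B^+$ if the following conditions hold.
\begin{itemize}
\item The shadow of $B$ lies in the interiors of the shadows of $B^-$ and $B^+$. The closed vertical cylinder over it, taken between $B^-$ and $B^+$, lies in $\Omega$, contains $B$, and meets no fourth pore.
\item The vectors $c_{B^\pm}-c_B$ are non-zero, and the angle $\vartheta$ between them satisfies
\begin{equation}\label{dio}
\inf_{k\geq1}\,k^2\,|\sin k\vartheta|>0 .
\end{equation}
\end{itemize}
The chords tangent to $B$ then form a closed edge, the \emph{rim} of $B$. We denote by $\mu_B$ the uniform density of mass $1$ on the rim.
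\end{Def}

\begin{Lem}\label{mix}
Every density of zero mass carried by the rim of a mixer is negligible.
\end{Lem}

\begin{Rem}
The proof writes a function on a circle as the sum of two functions, each invariant under a reflection. The same small-divisor problem appears in John's study \cite{John} of the Dirichlet problem for the wave equation.
\end{Rem}

\begin{proof}
Let $d_\pm$ and $s_\pm$ be the polar coordinates of $c_{B^\pm}-c_B$. The upper sheet of $B$ is a closed hemisphere, and on its edge
\[
\ell=z_{B^+}-z_B-\big(R_{B^+}^2-R_B^2-d_+^2+2R_Bd_+\cos(s-s_+)\big)^{1/2}.
\]
Thus $\cos(s-s_+)$ is a polynomial in $\ell$ on the rim.

Let $\Psi(s)=\sum_ka_k\cos k(s-s_+)$, with rapidly decreasing coefficients. Then $\Psi$ is a smooth function of $\cos(s-s_+)\in[-1,1]$, because the derivatives of any fixed order of the Chebyshev polynomials grow polynomially with the degree. Hence $\Psi=G(\ell)$ on the rim, for some $G\in C^\infty(\R)$. The form $G'(\ell)\,\dd\ell$ is closed on the upper sheet, so $\partial\big(G'(\ell)\,\dd\ell\big)$ is the density $\pm\dd\Psi$ on the rim. By Lemma \ref{green}(i), $\dd\Psi$ is negligible. The lower sheet gives the same conclusion with $s_-$ in place of $s_+$.

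Finally, let $f$ be smooth on the circle, with zero mean. For each $k\geq1$, the functions $\sin k(s-s_+)$ and $\sin k(s-s_-)$ form a basis of the span of $\cos ks$ and $\sin ks$, with determinant $\pm\sin k\vartheta$. By \eqref{dio},
\[
f(s)=\sum_{k\geq1}a_k^+\sin k(s-s_+)+\sum_{k\geq1}a_k^-\sin k(s-s_-)
\]
with rapidly decreasing coefficients. So $f\,\dd s$ is the sum of two negligible densities.
\end{proof}

Let $\Sigma_0$ be the space of the \emph{coarse chords}, defined as $\Sigma$ was but with $D_0$ in place of $D$. A coarse chord is \emph{free} if it meets no fine pore. The spaces $\Sigma_0$ and $\Sigma$ coincide near a free chord. The next lemma shows that mixers capture the level lines which reach them. It also covers the level lines which only graze a mixer.

\begin{Lem}\label{line}
Let $\Gamma$ be a compact arc of a level line of $\ell$ in a sheet of $\Sigma_0$, along which $\dd\ell\neq0$. Assume that:
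\begin{itemize}
\item its chords are plain, except possibly the first one, which is then simple and free, with $\partial_s\ell\neq0$;
\item each fine pore met by a chord of $\Gamma$ is a mixer between the two coarse pores bounding the sheet;
\item the last chord of $\Gamma$ meets the interior of a fine pore $B_0$.
\end{itemize}
Then $\Gamma$ has a neighbourhood $P$ in its sheet such that every density of zero mass supported in the free chords of $P$ is negligible. In particular, the free plain chords of $\Gamma$ are tame.
\end{Lem}

\begin{proof}
Choose a neighbourhood $P$ of $\Gamma$ with coordinates $(t,\tau)\in(-t_0,t_0)\times(0,\tau_1)$, where $t$ is $\ell$ minus its value on $\Gamma$. If $\Gamma$ starts on an edge, we include this edge in $P$ as $\tau=0$. We take $P$ so thin that it meets only the fine pores met by $\Gamma$, and that a final part $\tau>\tau_2$ lies in the open shadow of $B_0$. These fine pores have disjoint shadows. Removing their open shadows from $P$ leaves a sheet $P'$ of $\Sigma$ with the same function $\ell$. It is the outer sheet along their rims.

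Let $m=m_1(t,\tau)\,\dd t\,\dd\tau+m_0(t)\,\dd t\,\delta_{\tau=0}$ be a density supported in the free chords of $P$. The second term is present only if there is an edge. Define
\[
\zeta(t,\tau):=\psi(\tau)\Big(m_0(t)+\int_0^\tau m_1(t,\tau')\,\dd\tau'\Big),
\]
where $\psi$ is smooth, equal to $1$ for $\tau\leq\tau_2$ and to $0$ near $\tau_1$. On $P'$, the density $\pm\partial(\zeta\,\dd\ell)$ is the sum of $m$ and of densities on the rims. By Lemmas \ref{green}(i) and \ref{mix},
\begin{equation}\label{comb}
m\equiv\sum_B\lambda_B\,\mu_B,\qquad\text{with}\quad\sum_B\lambda_B=\int m ,
\end{equation}
where $B$ ranges over the mixers whose open shadow meets $P$.

It remains to show that $\mu_B\equiv\mu_{B_0}$ for each such $B$. By Sard's theorem, there is a level line in $P$ which meets the open shadow of $B$ and is tangent to no rim. It ends in the shadow of $B_0$. Let $B'$ and $B''$ be two consecutive mixers along it. The arc joining their rims has a thin neighbourhood in $P'$, made of level arcs joining the same two rims. Take $\zeta=\zeta(t)$ on this strip, with compact support and integral $1$, and $\zeta=0$ elsewhere. Then $\partial(\zeta\,\dd\ell)$ is the difference of two densities of mass $1$, one on each rim. Lemmas \ref{green}(i) and \ref{mix} give $\mu_{B'}\equiv\mu_{B''}$. Hence $\mu_B\equiv\mu_{B_0}$, and \eqref{comb} completes the proof.
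\end{proof}

\section{Construction of the good sites}\label{s5}

\subsection{Admissible graphs}

In this subsection we fix the ball $\Omega$ and a configuration of coarse pores satisfying (H2). Probabilities refer to $\Pi$, and the constants do not depend on $r$.

A coarse chord is \emph{regular} if it is plain with $\dd\ell\neq0$, or simple with $\partial_s\ell\neq0$ on each of its three sheets.

\begin{Lem}\label{finite}
Only finitely many coarse chords are not regular.
\end{Lem}

\begin{proof}
Finitely many coarse pores meet $\Omega$, and by (H2) the boundaries of two shadows have at most two common points. So finitely many chords are neither plain nor simple. For a given pair $B^\pm$, the function $\ell$ is strictly convex and has at most one critical point.

Consider an edge over the circle $|x-c_B|=R_B$, between $B^-$ and $B^+$. Up to sign and to a constant, the three lengths are $w_{B^+}$, $w_{B^-}$ and $w_{B^+}+w_{B^-}$. They are semi-algebraic and analytic, so it suffices to show that none is constant on an arc. By (H2), $w_{B^\pm}^2$ are non-constant trigonometric polynomials of degree one in $s$, which settles the first two. If $w_{B^+}+w_{B^-}=t$ on an arc, then $w_{B^+}=(t^2+w_{B^+}^2-w_{B^-}^2)/(2t)$ is a trigonometric polynomial of degree at most one. Its square has degree zero or two, a contradiction.
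\end{proof}

Near a regular simple chord $S$, the functions $t:=\ell-\ell(S)$ and $\nu$ are coordinates on each sheet. A \emph{leg} with foot $S$ is an arc $\{t=0,\ 0\leq\nu\leq\nu_0\}$. We require $\nu_0$ to be so small that these coordinates are valid up to $\nu=2\nu_0$ and that, for an inner sheet, $\partial_\nu\ell=-1+O(\nu)\leq-1/2$ there. Along the level lines, $\nu$ is then comparable to the arc length in the plane. A \emph{tripod} is a union of three legs with the same foot, one in each sheet.

A \emph{box} around $S$ is a union of three small sets $\{t_1<t<t_2,\ 0\leq\nu<\nu_0\}$, one in each sheet, which meet the edge along the same arc. It is a neighbourhood of $S$. Its boundary is connected, and consists of two tripods and three arcs of regular plain chords.

\begin{Def}
An \emph{admissible graph} is a finite union of tripods and of compact smooth arcs of regular plain chords in $\Sigma_0$.
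\end{Def}

\begin{Lem}\label{prob}
Let $\Gamma$ be an admissible graph. With probability tending to $1$ as $r\to0$:
\begin{itemize}
\item[\rm(i)] every free chord of $\Gamma$ is tame;
\item[\rm(ii)] for each fine pore $B$ met by a chord of $\Gamma$, the disc $|x-c_B|\leq2r$ of the corresponding sheet consists of plain coarse chords, and its boundary consists of free tame chords. These discs are pairwise disjoint.
\end{itemize}
\end{Lem}

\begin{proof}
Choose $0<\eta<\min(\gamma-1,\,3/2-\gamma)$, and set
\[
\delta:=r^{\gamma-1-\eta},\qquad\delta':=r^{\gamma-1+\eta},\qquad\text{so that}\quad r^{1/2}\ll\delta'\ll\delta\ll1 .
\]
We call \emph{marks} the horizontal projections of the points of $\Pi$ within distance $1$ of $\Omega$. They form a planar Poisson process of intensity at most $Cr^{-\gamma}$. A mark is \emph{crowded} if there is another mark within distance $10r$. Counting pairs of marks gives, for a planar set $W$,
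\begin{equation}\label{crowd}
\Pb(W\text{ contains a crowded mark})\leq Cr^{2-2\gamma}\,|W| .
\end{equation}

\step{First step: uncrowded marks.}
Consider a point of $\Pi$ lying on a chord of one of the sheets visited by $\Gamma$. Assume that its mark is not crowded, and that the disc of radius $10r$ about the mark lies in the interior of this sheet.

If the point is the centre of a fine pore, then this pore is almost surely a mixer between the two coarse pores bounding the sheet. Indeed, only the condition on the angle needs checking. Almost every $\vartheta$ satisfies \eqref{dio}, and the angle under which two distinct points are seen from $x$ has non-zero gradient for almost every $x$.

If the point lies in the middle third of its chord, then it is the centre of a fine pore when $r$ is small. This is because coarse chords have length at least $a$, while $z^\pm$ vary by $O(r^{1/2})$ over the disc.

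\step{Second step: short level arcs are intercepted.}
Near a plain arc of $\Gamma$, let $\varphi_\tau$ be the unit speed flow along the level lines of $\ell$. Consider the arcs $\varphi_{\pm[0,\delta]}(x)$, for $x$ in a fixed small neighbourhood of this arc. Near a leg, consider the arcs $\{t\}\times[\nu_1,\nu_1+\delta]$, with $|t|$ below a fixed small constant and $\delta'\leq\nu_1\leq3\nu_0/2$. These last arcs are at distance at least $c\,\delta'^2\gg r$ from the edge.

All these arcs have planar length at least $c\,\delta$, and they depend in a Lipschitz way on two parameters. So we can select $O(r^{-2})$ of them such that each of the others is within Hausdorff distance $r/2$ of a selected one. For a selected arc, consider the points at horizontal distance less than $r/2$ from it which lie in the middle third of a chord of its sheet. They fill a volume at least $c\,r\delta$. Hence, outside an event of probability at most
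\[
Cr^{-2}\exp(-c\,r^{1-\gamma}\delta)=Cr^{-2}\exp(-c\,r^{-\eta}),
\]
each of our arcs passes at horizontal distance less than $r$ from a point of $\Pi$ lying in such a middle third.

Assume that this holds. If one of our arcs has no crowded mark within distance $r$, then by the first step it meets the interior of a fine pore, and all the fine pores which it meets are mixers. Lemma \ref{line} applies to an initial part of it. We have thus shown:
\begin{equation}\label{crit}
\begin{gathered}
\text{if one of our arcs has no crowded mark within distance $r$,}\\
\text{and its initial chord is free, then this chord is tame.}
\end{gathered}
\end{equation}

\step{Third step: the plain arcs of $\Gamma$.}
Let $\Gamma'$ be one of them, and let $Y\subset\Gamma'$ be a set of $O(1/r)$ points such that each point of $\Gamma'$ is within $r$ of $Y$. If $x$ is within $3r$ of $\Gamma'$, there is $x'\in Y$ with $|\varphi_\tau(x)-\varphi_\tau(x')|\leq C_1r$ for $|\tau|\leq\delta$. Let $W^\pm(x')$ be the closed $(C_1+1)r$-neighbourhood of $\varphi_{\pm[0,\delta]}(x')$. Let $W^0(x')$ be the disc of centre $x'$ and radius $C_2r$. As the level lines have bounded curvature and $\delta\to0$, we can fix $C_2\geq2$ so that the two sets $W^\pm\setminus W^0$ are at distance greater than $20r$ from each other.

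The events that these two sets contain a crowded mark are then independent. By \eqref{crowd}, the probability that, for some $x'\in Y$, either $W^0$ contains a crowded mark or both $W^+$ and $W^-$ do, is at most
\[
\frac Cr\Big(r^{4-2\gamma}+\big(r^{3-2\gamma}\delta\big)^2\Big)\leq Cr^{3-2\gamma-2\eta}\longrightarrow0 .
\]
Outside this event, the fine pores met by $\Gamma'$ have uncrowded marks. Moreover, \eqref{crit} applies in at least one direction, so every free chord within $3r$ of $\Gamma'$ is tame.

\step{Fourth step: the legs.}
Consider a leg, and its prolongation $\Gamma^+:=\{t=0,\ \nu\leq2\nu_0\}$. The probability that some mark lies within $10r$ of the part $\nu\leq2\delta'$ is $O(r^{1-\gamma}\delta')=O(r^\eta)$. By \eqref{crowd}, for any fixed $C_3$, the probability that some crowded mark lies within $C_3r^{1-2\eta}$ of $\Gamma^+$ is $O(r^{3-2\gamma-2\eta})$. We exclude both events.

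The fine pores met by $\Gamma^+$ then have uncrowded marks and are mixers. By the second step, $\Gamma^+$ meets the interior of one of them beyond $\nu=\nu_0$. So Lemma \ref{line} applies to an arc containing the whole leg, and the free plain chords of the leg are tame. The foot of a tripod is tame too. Indeed, Lemma \ref{line} applies to the three legs, so every density near the foot is equivalent to its mass times one fixed density on the common edge.

Finally, let $x$ be within $3r$ of a point of the leg where $\nu=\nu_*\geq2\delta'$. Suppose first that the sheet is an inner one. There $|\nabla'\nu|+|\nabla't|\leq C/\nu$, and $r\ll\delta'^2$, so
\[
|\nu(x)-\nu_*|+|t(x)|\leq Cr/\nu_*\ll\delta' .
\]
Take a point $(t(x),\nu)$ with $\nu(x)\leq\nu\leq\nu(x)+\delta$. Since $\partial_\nu\ell\leq-1/2$, we reach $\Gamma^+$ from it by keeping $s$ fixed and changing $\nu$ by $O(|t(x)|)$. The displacement in the plane is at most
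\[
C\nu\,|t(x)|\leq Cr\,(1+\delta/\delta')\leq Cr^{1-2\eta}.
\]
On the outer sheet the same distance is $O(r)$. So for $C_3$ large enough, \eqref{crit} shows that the chord $x$ is tame if it is free.

\smallskip
We have proved (i). In (ii), the marks of the pores concerned are not crowded, so the discs are disjoint and their boundaries are free. These boundaries lie within $3r$ of a plain arc of $\Gamma$, or of the part $\nu\geq2\delta'$ of a leg. They are therefore tame.
\end{proof}

\subsection{Proof of Proposition \ref{good}}

Take an integer $L$, large compared with $1/a$, such that $\Pb(\mathcal H_L)\geq1-p/2$. Fix a dense sequence in $Q_0$. Let $y_l$ be the first term of its translate by $Ll$ which lies in the interior of a regular plain coarse chord of length less than $L$. If there is none, set $y_l:=Ll$.

By translation, it suffices to treat $k=0$ and $\Omega=\Omega_0$. We fix a coarse configuration in $\mathcal H_L$ satisfying (H2). Every point of $\overline{D_0}\cap B(0,8L)$ then lies on a coarse chord of length less than $L$. By Lemma \ref{finite}, the points $y_l$ with $|l|_\infty\leq1$ lie on regular plain chords $S_l$.

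\step{First step: a graph which depends only on the coarse pores.}
The coarse chords meeting $Q_0$ form a compact set. Cover it by finitely many thin cylinders \eqref{cyl}. By Lemma \ref{finite}, we can choose their radii so that their bounding circles contain no projection of a non-regular chord, and bound no shadow. The boundary of their union in $\Sigma_0$ then contains finitely many simple chords. We add a small box around each of these. We obtain an open set $V\subset\Sigma_0$ which contains the chords meeting $Q_0$ and consists of chords in $B(0,4L)$. Its boundary is contained in an admissible graph.

For $|l|_\infty=1$, join $y_0$ to $y_l$ by a polygonal path in $D_0\cap B(0,4L)$. After a small perturbation, the path has no vertical side and meets no non-regular chord. Its image in $\Sigma_0$ then contains finitely many simple chords. Surround them by small disjoint boxes, and divert the path along the boundaries of these boxes. This gives a path from $S_0$ to $S_l$ within an admissible graph.

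Let $\Gamma$ be the union of all these graphs. With probability tending to $1$ as $r\to0$, the conclusions of Lemma \ref{prob} hold for $\Gamma$, and no mark lies within $10r$ of the projection of one of the chords $S_l$. In the next two steps we fix $r$ and such a realization of $\Pi$. The constants may now depend on them.

\step{Second step: proof of \eqref{potbound}.}
Divert the path from $S_0$ to $S_l$ along the boundaries of the discs of Lemma \ref{prob}(ii). We obtain a path of tame chords. By \eqref{conn}, $S_0$ and $S_l$ lie in one equipotential set.

For small $\varrho$, the ball $B(y_l,\varrho)$ is contained in $D$. The image of $\phi_\varrho(\cdot-y_l)$ in $\Sigma$ is then a density $m_l$ of mass $1$ in this equipotential set, and
\[
|U_l-[m_l,u]_\e|\leq C\|\partial_zu\|_{L^2(D\cap\Omega)}\leq CN(u).
\]
The same holds for $y_0$. Since $m_l\equiv m_0$, we get $|U_l-U_0|\leq CN(u)$ for small $\e$. For $\e$ bounded away from $0$, this bound follows from the Poincar\'e inequality on a connected smooth subdomain of $D\cap\Omega$ containing the two balls.

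\step{Third step: proof of \eqref{fluxbound}.}
Let $V'$ be the union of $V$ and of the open discs of Lemma \ref{prob}(ii). Its boundary lies in the open set $\mathcal T\subset\Sigma_0$ of the free tame chords. Choose finitely many bump functions $\psi_i$ on $\overline{D_0}$, each supported either in $V'$ or in $\mathcal T$, such that the interiors of the sets $\{\psi_i=1\}$ cover $\overline{V'}$. We may take their supports in $B(0,5L)$. Set
\[
\theta_0:=1-\prod_i(1-\psi_i).
\]
This function is smooth, constant on coarse chords, and equal to $1$ near $\overline{V'}$. Hence $\nabla\theta_0$ is horizontal and has compact support in $\mathcal T$.

Let $g\in\mathcal G(\Omega)$. By a partition of unity, $g\nabla\theta_0$ is a finite sum of fields $\alpha$ as in Lemma \ref{green}(ii), each supported in an equipotential set. The densities $\partial(\ell\alpha)$ have zero mass, so they are negligible. By \eqref{greenflux}, for all $\e$-solutions $u$,
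\begin{equation}\label{pointwise}
\Big|\int_Dg\,A_\e\nabla u\cdot\nabla\theta_0\Big|\leq C(g)\,N(u)
\end{equation}
when $\e$ is small. For the other values of $\e\in(0,1]$, \eqref{pointwise} follows from the Cauchy--Schwarz inequality.

The maps $g\mapsto N(u)^{-1}\int_Dg\,A_\e\nabla u\cdot\nabla\theta_0$, indexed by $\e$ and by the $\e$-solutions with $N(u)\neq0$, thus form a pointwise bounded family of continuous linear forms on $\mathcal G(\Omega)$. By the Banach--Steinhaus theorem, \eqref{fluxbound} holds for some $q$ and $M$.

\step{Fourth step: choice of the constants.}
The bump functions can be taken with a fixed profile and with rational centres and radii, each being attached to a pair of coarse pores. So $\theta_0$ belongs to a countable family, which we enumerate. Given $\varrho,q,M$, we declare the site $0$ good if assertion (i) of Proposition \ref{good} holds, and if assertion (ii) holds for some member of this family. We then let $\theta_0$ be the first such member. This event is measurable, since the inequalities need only be tested on countable dense sets. It depends only on the configuration in $B(0,11L)$. The other sites are treated by translation.

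Consider the event that, for all small $\varrho$ and all large $q$, the site $0$ is good for some $M$. We have shown that its conditional probability, given almost any coarse configuration in $\mathcal H_L$, tends to $1$ as $r\to0$. By dominated convergence, its probability exceeds $1-3p/4$ for all $r$ below some $r_0$. For such an $r$, choose $\varrho$ small, then $q$ large, and finally $M$ large. The site $0$ is then good with probability at least $1-p$. \qed

\end{document}
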